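\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Sch}{\mathrm{Sch}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem*{thmi}{Theorem}
\newtheorem*{propi}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Tangent flats by one change of variables]{On flats tangent to hypersurfaces in random position: a proof by one change of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kozhasov and Lerario \cite{KL} showed that the expected number of $k$-flats tangent to $d=(k+1)(n-k)$ randomly rotated convex hypersurfaces of $\RP^n$ is
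\[
\tau_k(X_1,\dots,X_d)=\delta_{k,n}\cdot\prod_{i=1}^{d}\frac{|\Omega_k(X_i)|}{|\Sch(k,n)|}.
\]
Here $\delta_{k,n}$ is the expected degree of the Grassmannian, $\Omega_k(X)$ is the set of $k$-flats tangent to $X$, and $\Sch(k,n)$ is the special Schubert variety. Their proof rests on a kinematic formula for multiple intersections in homogeneous spaces. We give a short proof that uses only the area formula: the common tangents are the preimages of a point under one explicit map, whose Jacobian separates variables and does not have to be evaluated. The argument applies to all compact $C^2$ hypersurfaces, with no convexity or nondegeneracy assumption.

The same change of variables identifies each factor with the expected number of tangent flats in a random pencil. In the convex case this recovers the expression of the factors by intrinsic volumes and gives the optimal bound $\tau_k\le\delta_{k,n}\cdot 2^{d}$.
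\end{abstract}

\maketitle

\section{Introduction}

\subsection{Common tangents to several hypersurfaces}
Let $0\le k\le n-1$, let $\G(k,n)$ be the Grassmannian of $k$-flats in $\RP^n$, and write $d=(k+1)(n-k)$ for its dimension. The $k$-flats tangent to a hypersurface $X\subset\RP^n$ form a set $\Omega_k(X)\subset\G(k,n)$. Tangency is one condition, so $d$ hypersurfaces should have finitely many common tangents. Over the reals their number changes as the hypersurfaces move; its extreme values for spheres and quadrics were studied by Sottile and Theobald \cite{ST1,ST2}. We are concerned with its mean
\[
\tau_k(X_1,\dots,X_d)=\E\#\big(\Omega_k(g_1X_1)\cap\dots\cap\Omega_k(g_dX_d)\big),
\]
where $g_1,\dots,g_d$ are independent and uniformly distributed in $O(n+1)$.

\subsection{The product formula}
Fix an $(n-k-1)$-flat $\Pi$ and let $\Sch(k,n)$ be the set of $k$-flats that meet it. B\"urgisser and Lerario \cite{PSC} call
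\[
\delta_{k,n}=\E\#\big(g_1\Sch(k,n)\cap\dots\cap g_d\Sch(k,n)\big)
\]
the \emph{expected degree} of $\G(k,n)$. Write $|\Omega|$ for the $(d-1)$-dimensional volume of a set $\Omega\subset\G(k,n)$ in the Pl\"ucker metric. Our purpose is to give a simple proof of the following statement (Theorem \ref{thm:main}).

\begin{thmi}[The product formula]
For all compact $C^2$ hypersurfaces $X_1,\dots,X_d\subset\RP^n$,
\[
\tau_k(X_1,\dots,X_d)=\delta_{k,n}\cdot\prod_{i=1}^{d}\frac{|\Omega_k(X_i)|}{|\Sch(k,n)|}.
\]
\end{thmi}

For smooth boundaries of strictly convex sets this is the main theorem of Kozhasov and Lerario \cite[Theorem 4.1]{KL}. They also prove it for semialgebraic hypersurfaces under two nondegeneracy conditions \cite[Theorem 5.8]{KL}.

The idea is as follows. Write the tangent flats of $X_i$ as $f_i(u_i)\,o$, where $o$ is a fixed flat and $f_i(u_i)$ is an orthonormal frame that begins with the point of contact and ends with the normal. Rotations $g_i$ bring these $d$ flats together exactly when
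\begin{equation}\label{eq:idea}
g_i=h_i\,f_i(u_i)^{-1}\qquad\text{with}\qquad h_1o=\dots=h_do.
\end{equation}
Thus $\tau_k$ is the integral of the Jacobian of $(h,u)\mapsto g$, divided by the volume of $O(n+1)^d$. Seen from its own frame, a tangent flat always moves in one fixed hyperplane of directions, whatever the hypersurface. As a result the Jacobian is a universal function of $h$ times the volume elements of the $\Omega_k(X_i)$. The flats meeting $\Pi$ move in the same hyperplane, and the theorem follows by division.

\subsection{Relation with pencils and intrinsic volumes}
A \emph{pencil} is the circle of $k$-flats that contain a given $(k-1)$-flat and lie in a given $(k+1)$-flat through it. Our change of variables also shows that $|\Omega_k(X)|/|\Sch(k,n)|$ is the mean number of members of a random pencil that are tangent to $X$. A convex body has almost surely zero or two such tangents, which leads to the next result (Corollaries \ref{cor:convex} and \ref{cor:intrinsic}).

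\begin{propi}[The factors in the convex case]
Let $C\subset\RP^n$ be a convex body with $C^2$ boundary, let $q_j(C)$ be the probability that a uniform $j$-flat meets $C$, and let $V_j(C)$ be its spherical intrinsic volumes. Then
\[
\frac{|\Omega_k(\partial C)|}{|\Sch(k,n)|}=2\big(q_{k+1}(C)-q_{k-1}(C)\big)=4V_{n-k-1}(C).
\]
\end{propi}

The equality of the outer terms is \cite[Corollary 3.3]{KL}, where it comes from computing the two volumes separately. The middle term gives $\tau_k\le\delta_{k,n}\cdot2^d$ for convex hypersurfaces, in place of the bound $\delta_{k,n}\cdot 4^d$ of \cite[Corollary 4.2]{KL}. Example \ref{ex:sharp} shows that this is optimal.

\subsection{Related work}
The proof in \cite{KL} computes the tangent spaces of $\Omega_k(X)$ by parallel transport, deduces that $\Omega_k(X)$ is a coisotropic hypersurface, and then invokes \cite[Theorem 3.19]{PSC}. That theorem carries the analytic work. It is derived from an extension of Howard's kinematic formula \cite{Howard} to multiple intersections, proved in an appendix of \cite{PSC}, and its constant is an averaged determinant of rank-one matrices. Among later treatments, Lairez \cite{Lairez} deduces a multiple-intersection formula in complex projective space from Howard's by induction. Stecconi \cite{Stecconi} obtains the formula for two submanifolds from a general Kac--Rice theorem. Breiding, B\"urgisser, Lerario and Mathis \cite{BBLM} express such expectations through mixed volumes of zonoids.

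The proof below needs no kinematic formula, averaged determinant or transversality theorem, and it never asks whether $\Omega_k(X)$ is a manifold. Its ingredients have well-known sources. The map \eqref{eq:idea} is a variant of the map $(a,b)\mapsto ab^{-1}$ behind Howard's basic integral formula \cite[\S2.7]{Howard}, and for embedded hypersurfaces Proposition \ref{prop:key} could be deduced from his results. The saving comes from treating all the conditions at once and lifting each tangent flat to a single adapted frame, so that source and target have equal dimension and the Jacobian splits pointwise. Moving frames are a classical tool of integral geometry \cite{Chern}. Equation \eqref{eq:contact} is coisotropy \cite{GKZ,Kohn} written in a frame. Finding a constant from one example goes back to Barbier \cite{Barbier}, and the Schubert variety plays this role in \cite{PSC,KL} as well.

Pencils are the classical means of measuring the degree of a hypersurface in a complex Grassmannian, and the analogous volume ratio for real Chow hypersurfaces is found by integral geometry in \cite{PSC}. As noted in \cite{KL}, the link with intrinsic volumes also follows from the tube formula of Amelunxen and B\"urgisser \cite{AmBu}. The constant $2^d$ could alternatively be obtained from \cite[Corollary 3.3]{KL} and the Gauss--Bonnet relations \cite[Theorem 6.5.5]{SW}, which give $V_j\le 1/2$.

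\section{Preliminaries}
We assume $n\ge2$, so that $d\ge2$. (For $n=1$ both sides of the product formula equal $\#X_1$.) We abbreviate $\G=\G(k,n)$ and $G=O(n+1)$.

\subsection{Metrics and volumes}
We give $G$ the bi-invariant metric $\frac12\mathrm{tr}(\xi^t\eta)$ and index rows and columns by $0,\dots,n$. Let $o\in\G$ be spanned by the first $k+1$ coordinate vectors, and let $K=O(k+1)\times O(n-k)$ be its stabilizer. The skew-symmetric matrices split orthogonally as $\mathfrak g=\mathfrak k\oplus\mathfrak p$, where $\mathfrak k$ is the Lie algebra of $K$ and $\mathfrak p$ consists of the matrices whose two diagonal blocks vanish. We write $\xi_{\mathfrak p}$ for the $\mathfrak p$-component of $\xi$. Note that $\dim\mathfrak p=d$.

If $f(t)$ is a curve in $G$ with columns $e_0,\dots,e_n$, then $(f^{-1}\dot f)_{ji}=\langle\dot e_i,e_j\rangle$. The flat $f(t)o$ has Pl\"ucker vector $e_0\wedge\dots\wedge e_k$, and differentiating this vector gives
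\begin{equation}\label{eq:metric}
\Big\|\frac{\mathrm d}{\mathrm dt}f(t)o\Big\|^2=\sum_{i\le k<j}\langle\dot e_i,e_j\rangle^2=\big\|(f^{-1}\dot f)_{\mathfrak p}\big\|^2 .
\end{equation}
For $\Omega\subset\G$ we define $|\Omega|$ as the Hausdorff measure $\mathcal H^{d-1}(\Omega)$. For a smooth or semialgebraic hypersurface this is the Riemannian volume of the smooth locus, as in \cite{KL}.

\subsection{The area formula}
We use the change of variables formula in the following standard form \cite[3.2.3, 3.2.46]{Federer}. Let $F:M\to N$ be a $C^1$ map of Riemannian manifolds with $p=\dim M\le\dim N$, and let $JF=\sqrt{\det(\mathrm dF^*\mathrm dF)}$. For every Borel set $A\subset M$,
\begin{equation}\label{eq:area}
\int_A JF=\int_N\#\big(A\cap F^{-1}(y)\big)\,\mathrm d\mathcal H^p(y),
\end{equation}
the integrand on the right being measurable. In order to count every flat exactly once we use an elementary case of a selection theorem of Federer and Morse \cite{FM}.

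\begin{lemma}\label{lem:select}
If $U\subset\R^p$ is open and $\psi:U\to\G$ is continuous, then $\psi$ maps some Borel set $A\subset U$ bijectively onto $\psi(U)$.
\end{lemma}
\begin{proof}
Exhaust $U$ by compact sets $\varnothing=Q_0\subset Q_1\subset\cdots$. Intersect each nonempty fiber of $\psi$ with the first $Q_j$ that it meets, and choose the lexicographically least point of this compact set. The chosen points form the set $A=\bigcup_{j\ge1}Q_j\setminus\big(\psi^{-1}(\psi(Q_{j-1}))\cup R_j\big)$, where $R_j$ is the first projection of the $\sigma$-compact set $\{(u,v)\in Q_j^2:\psi(u)=\psi(v),\ v<_{\mathrm{lex}}u\}$. Hence $A$ is Borel.
\end{proof}

\section{Frames for the set of tangents}

\begin{defi}[Framed set]
A set $\Omega\subset\G$ is \emph{framed} if $\Omega=\{f(u)o:u\in U\}$ for an open set $U\subset\R^{d-1}$, not necessarily connected, and a $C^1$ map $f=(e_0,\dots,e_n):U\to G$ such that
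\begin{equation}\label{eq:contact}
\langle \mathrm de_0,e_n\rangle=0 .
\end{equation}
\end{defi}

\begin{prop}\label{prop:framed}
The set $\Sch(k,n)$ is framed and has finite volume. The same is true of $\Omega_k(X)$ for every compact $C^2$ hypersurface $X\subset\RP^n$.
\end{prop}
\begin{proof}
Let $Y\subset S^n$ be the preimage of $X$ or of $\Pi$. Consider the triples $(x,\nu,E)$, where $x\in Y$, $\nu$ is a unit normal to $Y$ in $S^n$ at $x$, and $E$ is a $k$-dimensional subspace of $\{x,\nu\}^\perp$. The unit normal bundle of $Y$ has dimension $n-1$ in both cases, so the triples form a compact $C^1$ manifold $M$ of dimension $(n-1)+k(n-1-k)=d-1$.

Send each triple to the flat spanned by $x$ and $E$. For $X$ the image is $\Omega_k(X)$, by the definition of tangency. For $\Pi$ it consists of the $k$-flats that meet $\Pi$ and lie with it in a hyperplane. Since $k+\dim\Pi=n-1$, the first condition implies the second, and the image is $\Sch(k,n)$. In both cases it has finite volume because $M$ is compact.

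Locally on $M$, the Gram--Schmidt process gives a $C^1$ orthonormal frame with $e_0=x$, $\mathrm{span}(e_1,\dots,e_k)=E$ and $e_n=\nu$. It satisfies \eqref{eq:contact} because $\mathrm dx$ is tangent to $Y$. Cover $M$ by finitely many charts carrying such frames, and let $U$ be a union of disjoint balls parametrizing them.
\end{proof}

Let $\Omega$ be framed by $f$. Condition \eqref{eq:contact} says that $\theta_u=(f(u)^{-1}\mathrm d_uf)_{\mathfrak p}$ is a linear map from $\R^{d-1}$ into the $(d-1)$-dimensional space
\[
W=\{\xi\in\mathfrak p:\xi_{n0}=0\},
\]
which depends neither on $u$ nor on $\Omega$. By \eqref{eq:metric} the map $u\mapsto f(u)o$ has Jacobian $|\det\theta_u|$, where determinants are always taken in orthonormal bases. Lemma \ref{lem:select} provides a Borel set $A\subset U$ that is mapped bijectively onto $\Omega$, and \eqref{eq:area} gives
\begin{equation}\label{eq:volume}
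|\Omega|=\int_A|\det\theta_u|\,\mathrm du .
\end{equation}

\section{Tangents in random position}

We state the change of variables for a general submanifold $\Delta$, since this costs nothing. It will be a diagonal in this section and a pencil in the next.

\begin{prop}\label{prop:key}
Let $\Delta\subset\G^m$ be a compact smooth submanifold of dimension $m$. There is a finite constant $c(\Delta)$ such that, for all framed sets $\Omega_1,\dots,\Omega_m$ of finite volume,
\[
\E\#\big(\Delta\cap(g_1\Omega_1\times\dots\times g_m\Omega_m)\big)=c(\Delta)\,|\Omega_1|\cdots|\Omega_m| .
\]
\end{prop}
\begin{proof}
Take $U_i,A_i,f_i,\theta^i$ for $\Omega_i$ as above, and form the products
\[
A=\prod_i A_i\subset U=\prod_i U_i,\qquad f=\prod_i f_i:U\to G^m,\qquad\theta_u=\bigoplus_i\theta^i_{u_i}.
\]
Thus $\theta_u$ maps $\R^{m(d-1)}$ into $W^m$. The set
\[
D=\{h\in G^m:(h_1o,\dots,h_mo)\in\Delta\}
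\]
is the preimage of $\Delta$ under a submersion, hence a compact submanifold of codimension $m(d-1)$. So
\[
\Phi:D\times U\to G^m,\qquad\Phi(h,u)=h\,f(u)^{-1},
\]
is a $C^1$ map between manifolds of equal dimension. For every $g\in G^m$, the points to be counted correspond bijectively to the $u\in A$ with $gf(u)\in D$, that is, to the preimages of $g$ in $D\times A$. By \eqref{eq:area} the expectation equals $\mathrm{vol}(G)^{-m}\int_{D\times A}J\Phi$.

Put $T_h=h^{-1}(T_hD)\subset\mathfrak g^m$, and let $P_h$ be the orthogonal projection onto $T_h^\perp$. For $\eta\in T_h$ and $v\in\R^{m(d-1)}$ the product rule gives
\[
h^{-1}\cdot\mathrm d\Phi(h\eta,v)\cdot f(u)=\eta-f(u)^{-1}\mathrm d_uf(v).
\]
Left and right translations are isometries, and the right-hand side is block triangular with respect to $\mathfrak g^m=T_h\oplus T_h^\perp$, with the identity on $T_h$. Therefore $J\Phi=|\det(P_h\circ f^{-1}\mathrm df)|$. Since $hK^m\subset D$, the projection $P_h$ kills $\mathfrak k^m$, so $P_h\circ f^{-1}\mathrm df=P_h\circ\theta_u$. This map factors through $W^m$, which has the same dimension as its source and its target. Hence
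\begin{equation}\label{eq:split}
J\Phi(h,u)=\big|\det(P_h|_{W^m})\big|\cdot\prod_{i=1}^m|\det\theta^i_{u_i}| .
\end{equation}
The first factor is a continuous function on $D$ that does not involve the $\Omega_i$. Integrating \eqref{eq:split} over $D\times A$ and using \eqref{eq:volume} proves the claim, with $c(\Delta)=\mathrm{vol}(G)^{-m}\int_D|\det(P_h|_{W^m})|\,\mathrm dh$.
\end{proof}

\begin{thm}\label{thm:main}
For all compact $C^2$ hypersurfaces $X_1,\dots,X_d\subset\RP^n$,
\[
\tau_k(X_1,\dots,X_d)=\delta_{k,n}\cdot\prod_{i=1}^{d}\frac{|\Omega_k(X_i)|}{|\Sch(k,n)|}.
\]
\end{thm}
\begin{proof}
The diagonal $\Delta\subset\G^d$ has dimension $d$, and $\Omega_k(gX)=g\Omega_k(X)$. Propositions \ref{prop:framed} and \ref{prop:key} give
\[
\tau_k(X_1,\dots,X_d)=c(\Delta)\prod_{i=1}^d|\Omega_k(X_i)|,\qquad\delta_{k,n}=c(\Delta)\,|\Sch(k,n)|^d .
\]
The Schubert variety has dimension $d-1$, so its volume is positive (this also follows from \eqref{eq:one} below). Eliminating $c(\Delta)$ finishes the proof.
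\end{proof}

\begin{remark}
Identity \eqref{eq:split} holds also where some $\theta^i$ is singular, and the sets $A_i$ represent a flat only once even if it has several points of contact. This is why degenerate curvature and multiple tangency need no separate treatment.
\end{remark}

\section{The convex case}

The proof of the product formula is complete, and we now evaluate its factors.

\subsection{Tangents in a pencil}
Fix flats $L^-\subset L^+$ of dimensions $k-1$ and $k+1$, with $L^-=\varnothing$ if $k=0$. Let $\mathcal P=\{\Lambda\in\G:L^-\subset\Lambda\subset L^+\}$ be their pencil.

\begin{prop}\label{prop:pencil}
For every compact $C^2$ hypersurface $X\subset\RP^n$,
\[
\frac{|\Omega_k(X)|}{|\Sch(k,n)|}=\E\#\big(\mathcal P\cap\Omega_k(gX)\big).
\]
\end{prop}
\begin{proof}
By Proposition \ref{prop:key} with $m=1$, the right-hand side is $c(\mathcal P)|\Omega_k(X)|$. Almost surely $g\Pi$ misses $L^-$ and meets $L^+$ in a single point, which then lies on exactly one member of $\mathcal P$. The same proposition therefore gives
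\begin{equation}\label{eq:one}
c(\mathcal P)\,|\Sch(k,n)|=1,
\end{equation}
and the claim follows.
\end{proof}

By a \emph{convex body} we mean a compact convex set with nonempty interior in an affine chart of $\RP^n$. Recall that $q_j(C)$ is the probability that a uniform $j$-flat meets $C$; we put $q_{-1}=0$.

\begin{cor}\label{cor:convex}
If $C$ is a convex body with $C^2$ boundary, then
\begin{equation}\label{eq:q}
\frac{|\Omega_k(\partial C)|}{|\Sch(k,n)|}=2\big(q_{k+1}(C)-q_{k-1}(C)\big)\le2 .
\end{equation}
Consequently $\tau_k(\partial C_1,\dots,\partial C_d)\le\delta_{k,n}\cdot2^d$ for any $d$ such bodies.
\end{cor}
\begin{proof}
A flat is tangent to $\partial C$ exactly when it meets $C$ but not its interior. For $0\le j\le n-1$ the tangent $j$-flats form a null set in $\G(j,n)$, by Proposition \ref{prop:framed}. So almost surely each of $L^\pm$ either misses $gC$ or meets its interior. If $L^+$ misses $gC$, or if $L^-$ meets its interior, no member of $\mathcal P$ is tangent.

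In the remaining case $L^+$ meets the interior of $gC$ and $L^-$ misses $gC$. This has probability $q_{k+1}(C)-q_{k-1}(C)$. Let $\hat L^\pm\subset\R^{n+1}$ be the subspaces over $L^\pm$, and let $\hat C\subset\hat L^+$ be one of the two closed pointed convex cones over $gC\cap L^+$. Since $\hat C\cap\hat L^-=\{0\}$, the image of $\hat C$ in the plane $\hat L^+/\hat L^-$ is a closed sector of angle strictly between $0$ and $\pi$. The interior of this sector is the image of the interior of $\hat C$ in $\hat L^+$. The members of $\mathcal P$ are the lines through the origin of this plane, and the tangent ones are the two lines bounding the sector. Now apply Proposition \ref{prop:pencil} and Theorem \ref{thm:main}.
\end{proof}

\begin{example}[The bound is optimal]\label{ex:sharp}
In the chart $x_0=1$ consider the ellipsoids
\[
C_{R,\varepsilon}=\Big\{R^{-2}\sum_{i=1}^{n-k-1}x_i^2+\varepsilon^{-2}\sum_{i=n-k}^{n}x_i^2\le1\Big\}.
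\]
As $\varepsilon\downarrow0$ they decrease to a ball $B_R$ in the flat $\Pi=\{x_{n-k}=\dots=x_n=0\}$, so $q_j(C_{R,\varepsilon})\to q_j(B_R)$ by compactness. A random $(k-1)$-flat almost surely misses $\Pi$, while a random $(k+1)$-flat meets it in a uniformly distributed point. Hence $q_{k-1}(B_R)=0$, and $q_{k+1}(B_R)\to1$ as $R\to\infty$. The ratio \eqref{eq:q} thus comes arbitrarily close to $2$, and the supremum of $\tau_k$ over smooth strictly convex hypersurfaces is exactly $\delta_{k,n}\cdot2^d$.
\end{example}

\subsection{Intrinsic volumes and curvature}
It remains to translate \eqref{eq:q} into the form given in \cite{KL}. Let $V_0(C),\dots,V_n(C)$ be the spherical intrinsic volumes of either lift of $C$ to $S^n$, with $V_n(C)=\mathrm{vol}(C)/\mathrm{vol}(S^n)$ and $V_j=0$ for $j>n$. We quote two classical facts, which are used only here. The first is the spherical Crofton formula \cite[p.~261]{SW}:
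\begin{equation}\label{eq:crofton}
q_j(C)=2\sum_{i\ge0}V_{n-j+2i}(C),\qquad 0\le j\le n .
\end{equation}
For $j=-1$ both sides vanish. The second holds when $\partial C$ is $C^2$ \cite[(10)]{GHS}:
\begin{equation}\label{eq:curv}
V_{n-k-1}(C)=\frac{1}{\mathrm{vol}(S^k)\,\mathrm{vol}(S^{n-k-1})}\int_{\partial C}\sigma_k ,
\end{equation}
where $\sigma_k$ is the $k$-th elementary symmetric function of the principal curvatures, taken nonnegative.

\begin{cor}\label{cor:intrinsic}
If $C$ is a convex body with $C^2$ boundary, then
\[
\frac{|\Omega_k(\partial C)|}{|\Sch(k,n)|}=4V_{n-k-1}(C)=\frac{\Gamma\left(\frac{k+1}{2}\right)\Gamma\left(\frac{n-k}{2}\right)}{\pi^{\frac{n+1}{2}}}\int_{\partial C}\sigma_k .
\]
\end{cor}
\begin{proof}
By \eqref{eq:crofton} we have $q_{k+1}-q_{k-1}=2V_{n-k-1}$, so the first equality follows from \eqref{eq:q}. The second is \eqref{eq:curv} together with $\mathrm{vol}(S^j)=2\pi^{(j+1)/2}/\Gamma(\frac{j+1}{2})$.
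\end{proof}

\begin{thebibliography}{99}

\bibitem{AmBu} D. Amelunxen and P. B\"urgisser, \emph{Probabilistic analysis of the Grassmann condition number}, Found. Comput. Math. 15 (2015), 3--51.

\bibitem{Barbier} E. Barbier, \emph{Note sur le probl\`eme de l'aiguille et le jeu du joint couvert}, J. Math. Pures Appl. (2) 5 (1860), 273--286.

\bibitem{BBLM} P. Breiding, P. B\"urgisser, A. Lerario and L. Mathis, \emph{Probabilistic intersection theory in Riemannian homogeneous spaces}, arXiv:2502.08256.

\bibitem{PSC} P. B\"urgisser and A. Lerario, \emph{Probabilistic Schubert calculus}, J. Reine Angew. Math. 760 (2020), 1--58; arXiv:1612.06893.

\bibitem{Chern} S.-S. Chern, \emph{On integral geometry in Klein spaces}, Ann. of Math. (2) 43 (1942), 178--189.

\bibitem{Federer} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{FM} H. Federer and A. P. Morse, \emph{Some properties of measurable functions}, Bull. Amer. Math. Soc. 49 (1943), 270--277.

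\bibitem{GHS} F. Gao, D. Hug and R. Schneider, \emph{Intrinsic volumes and polar sets in spherical space}, Math. Notae 41 (2001/02), 159--176.

\bibitem{GKZ} I. M. Gelfand, M. M. Kapranov and A. V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem{Howard} R. Howard, \emph{The kinematic formula in Riemannian homogeneous spaces}, Mem. Amer. Math. Soc. 106 (1993), no. 509.

\bibitem{Kohn} K. Kohn, \emph{Coisotropic hypersurfaces in Grassmannians}, arXiv:1607.05932.

\bibitem{KL} K. Kozhasov and A. Lerario, \emph{On the number of flats tangent to convex hypersurfaces in random position}, Discrete Comput. Geom., doi:10.1007/s00454-019-00067-0; arXiv:1702.06518. Results are numbered as in the arXiv version.

\bibitem{Lairez} P. Lairez, \emph{Rigid continuation paths I. Quasilinear average complexity for solving polynomial systems}, J. Amer. Math. Soc. 33 (2020), 487--526; arXiv:1711.03420.

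\bibitem{SW} R. Schneider and W. Weil, \emph{Stochastic and integral geometry}, Springer, 2008.

\bibitem{ST1} F. Sottile and T. Theobald, \emph{Lines tangent to $2n-2$ spheres in $\R^n$}, Trans. Amer. Math. Soc. 354 (2002), 4815--4829.

\bibitem{ST2} F. Sottile and T. Theobald, \emph{Real $k$-flats tangent to quadrics in $\R^n$}, Proc. Amer. Math. Soc. 133 (2005), 2835--2844.

\bibitem{Stecconi} M. Stecconi, \emph{Kac--Rice formula for transverse intersections}, arXiv:2103.10853.

\end{thebibliography}

\end{document}
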